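# ADMISSIBLE MINIMAX RIDGE REGRESSION ESTIMATORS AND A SHARP CONDITION FOR NUMERICAL STABILITY

Claude

*Autonomous unpublished manuscript*

For the linear model with $p\ge3$ coefficients, spherically symmetric errors and unknown scale, Maruyama and Strawderman [*Ann. Statist.* **33** (2005) 1753–1770] constructed generalized Bayes minimax ridge estimators whose condition number does not exceed that of least squares. We determine exactly when such an estimator can also be admissible. Let $A$ be the design matrix, $\kappa$ the condition number of $A'A$ and $r$ the multiplicity of its largest eigenvalue. Under normality and the loss with matrix $(A'A)^j$, a scale equivariant generalized ridge estimator that is admissible, minimax and stable exists if and only if $2r(1-\kappa^{j-1})\le p-2$. When $2r\le p-2$, we give a closed-form estimator for every quadratic loss. It strictly reduces the condition number, is minimax for all spherically symmetric errors, and is admissible among all estimators for normal errors and a range of multivariate $t$ errors. We also prove that the harmonic prior gives an admissible estimator for every spherically symmetric error density with a finite fourth moment.

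## 1. Introduction

This paper asks whether a ridge estimator can be minimax, numerically stable and admissible at once. We make three contributions:

- (a) we characterize the designs for which this is possible;
- (b) we construct explicit estimators with the three properties under arbitrary quadratic loss;
- (c) we prove admissibility among all estimators for nonnormal errors with unknown scale.

Ridge regression is due to Hoerl and Kennard [7], and minimax versions were found by Strawderman [16]. Casella [5, 6] exposed the conflict between minimaxity and stability and reconciled the two for some designs. Maruyama and Strawderman [10, Theorems 4.1 and 4.3, Corollary 4.4] obtained stable generalized Bayes minimax estimators for much more general designs when the loss matrix is a power of $A'A$. They did not study admissibility, and they noted that their construction does not extend to general quadratic loss.

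For known variance, admissibility was characterized by Brown [3], and Berger [1] found admissible minimax estimators under arbitrary quadratic loss. For unknown variance, the strongest results we know concern estimators that shrink all coordinates by a common factor, and so leave the condition number unchanged. Maruyama and Strawderman [11, 13, 14] located the admissibility boundary for a hierarchical family of such estimators under normality. For other spherical distributions they proved admissibility within a class of equivariant estimators [12].

To state our results, let $y=A\beta+\sigma\varepsilon$, where $A$ is $N\times p$ of rank $p\ge3$, $n=N-p\ge1$, and $\varepsilon$ has a density $f(\|\cdot\|^2)$ with finite second moment. The loss is
$$L_Q=\sigma^{-2}(b-\beta)'Q(b-\beta)$$
with $Q$ positive definite. We write $L_j$ when $Q=(A'A)^j$. The least squares estimator $\hat\beta$ is minimax with constant risk, so minimaxity amounts to having risk no larger than that of $\hat\beta$. Admissibility always refers to the class of all estimators.

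Choose an orthogonal $P$ with
$$P'(A'A)^{-1}P=D=\operatorname{diag}(d_1,\dots,d_p),\qquad d_1\ge\dots\ge d_p.$$
We assume $\kappa=d_1/d_p>1$ and let $r$ be the multiplicity of $d_p$. Put $S=\|y-A\hat\beta\|^2$. A *ridge estimator* is
$$(A'A+PKP')^{-1}A'y,\tag{1.1}$$
where the nonnegative definite matrix $K$ is any measurable function of $\hat\beta/\sqrt S$. Thus $K$ does not depend on the units of $y$. We call the estimator *diagonal* if $K$ is diagonal; this is the generalized ridge form used in [5, 6, 10, 16]. It is *stable* if the condition number of $D^{-1}+K$ is always at most $\kappa$, and *strictly stable* if that number is always smaller than $\kappa$.

We work in the canonical form
$$X=D^{-1/2}P'\hat\beta,\qquad \theta=D^{-1/2}P'\beta,\qquad \eta=\sigma^{-2},\qquad \Omega=D^{1/2}P'QPD^{1/2}.$$
The loss becomes $\eta|\delta-\theta|_\Omega^2$, where $|v|_\Omega^2=v'\Omega v$, and $L_j$ corresponds to $\Omega=D^{1-j}$. Under normality, $X\sim N_p(\theta,\eta^{-1}I)$ and $\eta S\sim\chi_n^2$ are independent. By sufficiency and convexity, only nonrandomized functions of $(X,S)$ need be considered. Throughout,
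$$\alpha_0=\frac{p-2}{n+2}.$$

Section 2 treats minimaxity and admissibility, and Section 3 treats stability. Section 4 contains the main theorems, and Section 5 revisits the examples of [10]. The longer proofs are in the Appendix.

## 2. A class of admissible minimax generalized Bayes estimators

We use the hierarchical prior of [10] with the invariant prior on the scale, but allow any symmetric matrix $C\succeq I$:
$$\theta\mid\lambda,\eta\sim N_p\bigl(0,\eta^{-1}(\lambda^{-1}C-I)\bigr),\qquad d\pi=\lambda^a(1-\lambda)^b\eta^{-1}\,d\lambda\,d\eta .\tag{2.1}$$
Here $0<\lambda<1$, $-p/2-1<a<n/2-1$ and $b>-1$. Put
$$T=X'C^{-1}X,\qquad W=T/S,\qquad \tau=S/(T+S).$$
Under normality, $X\mid\lambda,\eta\sim N_p(0,C/(\lambda\eta))$ and $E(\theta\mid X,S,\lambda,\eta)=(I-\lambda C^{-1})X$. The generalized Bayes estimator is therefore
$$\hat\theta_{\rm GB}=(I-tC^{-1})X,\qquad t=E^*\lambda,$$
where $E^*$ refers to the posterior of $(\lambda,\eta)$ reweighted by $\eta$.

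In the variables $v_1=\lambda\eta(T+S)$ and $v_2=(1-\lambda)\eta S$, this distribution has density proportional to
$$v_1^{p/2+a}v_2^b(\tau v_1+v_2)^{n/2-a-b-1}e^{-(v_1+v_2)/2},\tag{2.2}$$
and $\lambda=\tau v_1/(\tau v_1+v_2)$. Write $t=\phi(W)/W$. Dominated convergence as $\tau\to0$ gives
$$\lim_{w\to\infty}\phi(w)=\alpha:=\frac{p/2+a+1}{n/2-a-1}.\tag{2.3}$$
Note that $\alpha\ge\alpha_0$ if and only if $a\ge-2$. By [10, Lemma 2.2], $\phi$ is nondecreasing when $b\ge0$.

The first result is the minimaxity criterion of [10], for matrices $C$ and $\Omega$ that need not commute.

**THEOREM 2.1.** *If $\phi$ is nondecreasing and*
$$\alpha\le\frac2{n+2}\left(\frac{\operatorname{tr}(\Omega C^{-1})}{\lambda_{\max}(\Omega C^{-1})}-2\right),$$
*then $\hat\theta_{\rm GB}$ is minimax for every $f$.*

PROOF. Let $E^F$ denote integration with $f$ replaced by $F(x)=\frac12\int_x^\infty f$. We use the identities [10, (A.1) and (A.2)]
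$$\eta E[(X_i-\theta_i)h]=E^F[\partial h/\partial X_i],\qquad \eta E[Sh]=E^F[nh+2S\,\partial h/\partial S].$$
With $B=X'C^{-1}\Omega C^{-1}X/T$, they show that the risk of $\hat\theta_{\rm GB}$ minus that of $X$ is
$$E^F\left[\frac{\phi}{W}\Bigl\{B\{(n+2)\phi+4\}-2\operatorname{tr}(\Omega C^{-1})\Bigr\}-4B\phi'(1+\phi)\right].$$
This is nonpositive because $0\le B\le\lambda_{\max}(\Omega C^{-1})$ and $0\le\phi\le\alpha$. □

Let $\mathcal F$ be the class of error densities that have, among their scale mixtures, a multivariate $t$ distribution with $\nu>p+2$ degrees of freedom. It contains these $t$ densities and the normal density.

**THEOREM 2.2.** *Let $C\succeq I$ and $Q$ be arbitrary. If $\alpha\ge\alpha_0$, then $\hat\theta_{\rm GB}$ is admissible for every $f\in\mathcal F$. If $\alpha<\alpha_0$, it is inadmissible under normality.*

PROOF. See the Appendix.

For normal errors and $C=\Omega=I$, this boundary is due to [11, 13, 14].

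### 2.1. Simple estimators

As discovered in [10], the choice $b=n/2-a-2$ gives a closed form. Indeed, (2.2) then yields $t=\alpha/(\alpha+1+W)$, so $\phi$ is increasing. Every $\alpha>0$ arises from some $a$ in the permitted range. Taking $C=\gamma\Gamma^{-1}$, with $\Gamma$ positive definite and $\gamma\ge\lambda_{\max}(\Gamma)$, we get
$$\hat\theta_{\rm SB}=\left(I-\frac{\alpha}{\gamma(\alpha+1)+X'\Gamma X/S}\,\Gamma\right)X.\tag{2.4}$$
The conditions of Theorems 2.1 and 2.2 do not involve $\gamma$, which remains free to secure stability.

### 2.2. Admissibility for spherically symmetric distributions

When $C=I$ and $b=-a-2$, the generalized Bayes estimator is the same for all $f$ [9, 10]. Its admissibility is equally robust.

**THEOREM 2.3.** *Let $C=I$, $-2\le a<-1$ and $b=-a-2$. Then $\hat\theta_{\rm GB}$ is admissible for every $Q$ and every $f$ with $E\|\varepsilon\|^{-2a}<\infty$.*

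PROOF. See the Appendix.

The case $a=-2$ is the harmonic prior $\|\theta\|^{2-p}d\theta\,d\eta$. By Theorems 2.1 and 2.3, under $L_1$ this one estimator is both minimax and admissible for every spherically symmetric density with a finite fourth moment. For these priors, Theorem 2.3 answers the question of unrestricted admissibility raised in [12].

## 3. Condition numbers and numerical stability

For $0<t<1/\lambda_{\max}(\Gamma)$, the estimator $(I-t\Gamma)X$ has the form (1.1) with
$$(D^{-1}+K)^{-1}=G_t:=D^{1/2}(I-t\Gamma)D^{1/2}.$$
The obstacle met in [10] for general $Q$ is that the eigenvalues of such a matrix have no explicit form. It is enough to bound them.

Let $\Gamma_+$ and $\Gamma_-$ be the principal submatrices of $\Gamma$ indexed by $\{i:d_i=d_1\}$ and $\{i:d_i=d_p\}$. Put
$$M=\lambda_{\max}(\Gamma),\qquad m=\lambda_{\min}(\Gamma_+)-\lambda_{\max}(\Gamma_-),\qquad g_D=\min_{d_i>d_{i+1}}\left(1-\frac{d_{i+1}}{d_i}\right).$$

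**THEOREM 3.1.**

(i) *If $m>0$ and $\gamma\ge4M^2/(mg_D)$, then (2.4) is strictly stable.*

(ii) *If $\Gamma$ is diagonal, $m=0$ and $\gamma\ge M/g_D$, then (2.4) is stable.*

PROOF. In both cases $\gamma\ge M$, and the coefficient $t$ of $\Gamma$ in (2.4) lies in $(0,1/\gamma)$.

For (i), let $c$ be the midpoint of $\lambda_{\max}(\Gamma_-)$ and $\lambda_{\min}(\Gamma_+)$. Let $\Pi_\pm$ be the coordinate projections onto the two index sets. Then
$$(1-tc)d_1D^{-1}-(I-t\Gamma)\succeq t(\Gamma-cI)+(1-tc)g_D(I-\Pi_+),$$
$$(I-t\Gamma)-(1-tc)d_pD^{-1}\succeq t(cI-\Gamma)+(1-tc)g_D(I-\Pi_-).$$
At a vector $x$, the quadratic form of either right-hand side is at least
$$\tfrac12tm\,x_1^2-2tMx_1x_2+(g_D-2tM)x_2^2,$$
where $x_1=|\Pi_\pm x|$ and $x_2=|x-\Pi_\pm x|$. This form is positive definite because $2tM(M+m)\le4tM^2<mg_D$. Hence all eigenvalues of $G_t$ lie strictly between $(1-tc)d_p$ and $(1-tc)d_1$.

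For (ii), the eigenvalues of $G_t$ are $d_i(1-t\Gamma_{ii})\in(d_i(1-g_D),d_i)$. The order between distinct $d_i$ is thus preserved, and $m=0$ makes the condition number equal to $\kappa$. □

## 4. Admissibility, minimaxity and stability

Let $\Omega_0$ be the leading $(p-r)\times(p-r)$ block of $\Omega$. For $0<\rho\le1$ define
$$\Gamma_\rho=(1-\rho)\begin{pmatrix}\Omega_0^{-1}&0\\0&0\end{pmatrix}+\rho\,\Omega^{-1},\qquad \rho_Q=\frac{\lambda_{\min}(\Omega)}{\lambda_{\max}(\Omega)}.$$
The idea of giving the best determined coordinate a separate, smaller weight comes from [10, Theorem 4.3]. Under $L_j$ with $r=1$, the matrix $\Gamma_\rho$ corresponds to the choice $\nu_{**}=0$ there.

The matrix $\Omega\Gamma_\rho$ is block triangular with diagonal blocks $I_{p-r}$ and $\rho I_r$. Consequently
$$\frac{\operatorname{tr}(\Omega\Gamma_\rho)}{\lambda_{\max}(\Omega\Gamma_\rho)}=p-r(1-\rho).\tag{4.1}$$

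**THEOREM 4.1.** *Let $Q$ be any positive definite matrix. In (2.4), take $\Gamma=\Gamma_\rho$ with $0<\rho<\rho_Q$, and*
$$\gamma\ge\frac{4M^2}{mg_D},\qquad 0<\alpha\le\frac{2\{p-2-r(1-\rho)\}}{n+2}.$$
*Then $\hat\theta_{\rm SB}$ is strictly stable, minimax for every $f$, and generalized Bayes under normality. If also $\alpha\ge\alpha_0$, it is admissible for every $f\in\mathcal F$.*

*All these requirements can be met if $2r(1-\rho_Q)<p-2$. In particular, they can be met for every $Q$ if $2r\le p-2$.*

PROOF. We have $\Gamma_+\succeq I/\lambda_{\max}(\Omega)$ and $\Gamma_-\preceq\rho I/\lambda_{\min}(\Omega)$, so $m>0$. Apply (4.1) and Theorems 2.1, 2.2 and 3.1(i). The upper bound on $\alpha$ is at least $\alpha_0$ exactly when $2r(1-\rho)\le p-2$. □

Under $L_j$ with $j\le1$, stability of any diagonal choice forces $\Gamma_{ii}\le\Gamma_{11}$ for $i>p-r$. The ratio in Theorem 2.1 is then at most $p-r(1-\kappa^{j-1})$, which is the limit of (4.1) as $\rho\uparrow\rho_Q$. Apart from the endpoint, Theorem 4.1 therefore reaches every value of $\alpha$ available in [10] for these losses. It also allows $d_{p-1}=d_p$, where the bound $v_-$ of [10, Theorem 4.3] vanishes.

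The next theorem shows that the restriction on the design cannot be removed by any other choice of the functions $k_i$ in $K=\operatorname{diag}(k_1,\dots,k_p)$. No smoothness or parametric form is assumed of them.

**THEOREM 4.2.** *For any real $j$, the following are equivalent under $L_j$.*

(i) *Some stable diagonal ridge estimator is minimax and admissible under normality.*

(ii) *Some stable diagonal ridge estimator of the form (2.4) is minimax for every $f$ and admissible for every $f\in\mathcal F$.*

(iii) $2r(1-\kappa^{j-1})\le p-2$.

*If the inequality in (iii) is strict, the estimator in (ii) can be chosen strictly stable.*

PROOF. Clearly (ii) implies (i). Assume (iii) and take $\alpha=\alpha_0$. The matrices $\Gamma_\rho$ are now diagonal.

If $j>1$, use $\Gamma_1=D^{j-1}$, for which $m>0$, and apply (4.1) and Theorems 2.1, 2.2 and 3.1(i). If $j\le1$, then $\rho_Q=\kappa^{j-1}$, so Theorem 4.1 covers strict inequality in (iii). In the case of equality take $\rho=\rho_Q$. Then $m=0$, and Theorem 3.1(ii) replaces Theorem 3.1(i).

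That (i) implies (iii) is proved in the Appendix. □

**COROLLARY 4.3.** *Suppose that the largest eigenvalue of $A'A$ is simple and the errors are normal.*

(i) *If $p\ge4$, an admissible, minimax and strictly stable ridge estimator exists for every quadratic loss, however large $\kappa$ is.*

(ii) *If $p=3$, an admissible, minimax and stable diagonal ridge estimator exists under squared error loss $L_0$ if and only if $\kappa\le2$.*

For severely ill-conditioned designs, the critical dimension under $L_0$ is thus four rather than three.

The necessity in Theorem 4.2 concerns the losses $L_j$ and scale equivariant diagonal rules. We do not prove it for ridge constants that depend on the units of $y$, and for general $Q$ we prove only sufficiency.

## 5. Numerical examples

The examples in [10, Section 5] have $p=9$, $n=10$ and $D=\operatorname{diag}(\mu^4,\mu^3,\dots,\mu^{-4})$, so $\alpha_0=7/12$. Under $L_0$, the formulas used there give $\alpha<0.48$ for $\mu=1.2$, $\alpha<0.11$ for $\mu=1.6$, and $\alpha<0.38$ for $\mu=2$ and $2.4$. By Theorem 2.2, all four estimators are inadmissible under normality.

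In contrast, Theorem 4.1 gives an admissible, minimax and strictly stable estimator for every $\alpha\in[7/12,1]$, every $\mu>1$ and every $Q$. The theorem does not assert that the reduction of the condition number is large, and under $L_0$ it is small when $\mu$ is large.

## Appendix

The letter $c$ denotes positive constants whose values may change.

### A.1. Admissibility

We use Blyth's method [2], as do [4, 13, 14], and finish with a tail argument in the manner of Karlin [8]. Put
$$z=\left(\log\frac\lambda{1-\lambda},\ \log\eta\right),\qquad\text{so that}\qquad d\pi=\lambda^{a+1}(1-\lambda)^{b+1}dz .$$
For a competitor $\delta$, let $\Delta(\theta,\eta)$ be its risk minus that of $\hat\theta_{\rm GB}$ *under normality*. Let $\bar\Delta(z)$ be the average of $\Delta$ over $\theta$ given $z$ in (2.1). Call a function $h(z)\ge0$ *favorable* if
$$\int h\,d\pi<\infty\qquad\text{and}\qquad\int\bar\Delta h\,d\pi\le0.$$

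**LEMMA A.1.** *Let $a\ge-2$. Suppose that $0<H_i\uparrow1$ as $i\to\infty$, that*
$$|\log H_i(z)-\log H_i(z')|\le\|z-z'\|_1/i,\qquad \int H_i\,dz\le4i^2,\tag{A.1}$$
*and that, for all large $i$, $H_i$ is an increasing limit of favorable functions. Then $\delta=\hat\theta_{\rm GB}$ almost everywhere.*

PROOF. Let $z^0=(\log\tau,-\log S)$. Since $z-z^0=(\log(v_1/v_2),\log(\tau v_1+v_2))$,
$$\|z-z^0\|_1\le J:=|\log v_1|+2|\log v_2|+|\log(v_1+v_2)|.$$
In (2.2) we have $v_2\le\tau v_1+v_2\le v_1+v_2$, and the numbers $p/2+a$, $b$ and $n/2-a-2$ all exceed $-1$. Hence for some $i_0$,
$$E^*[(1+\lambda/\tau)e^{J/i_0}]\le c$$
uniformly in the data. In particular $t\le c\tau$. Thus $t^2T\le cS$, so $\hat\theta_{\rm GB}$ has bounded risk for every $f$, and $\Delta$ is bounded below.

For $i\ge i_0$, (A.1) gives $|H_i(z)/H_i(z^0)-1|\le(i_0/i)e^{J/i_0}$. Jensen's inequality gives $H_i(z^0)\le cE^*H_i$. As $E^*(\lambda-t)=0$, it follows that
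$$|E^*[(\lambda-t)H_i]|\le ci^{-1}\tau E^*H_i.\tag{A.2}$$

Let $\mathbb E$ denote integration with respect to $\eta$ times the joint measure of $(z,X,S)$. Given $z$, the variables $\lambda\eta T$ and $\eta S$ are independent $\chi_p^2$ and $\chi_n^2$. Using $\tau^2T\le S^2/T$ and $a\ge-2$, we obtain
$$\mathbb E[H_i(\lambda^2+\tau^2)T]\le\left(p+\frac{n(n+2)}{p-2}\right)\int\lambda H_i\,d\pi\le ci^2.\tag{A.3}$$

Put $k=\delta-\hat\theta_{\rm GB}$. For favorable $h\le H_i$, both integrated risks are finite, and expanding the loss gives
$$\mathbb E[h|k|_\Omega^2]\le-2\mathbb E[h(\lambda-t)k'\Omega C^{-1}X].$$
By the Cauchy–Schwarz inequality and (A.3), $\mathbb E[h|k|^2]\le ci^2$. Hence $\mathbb E[H_i|k|^2]<\infty$, and by dominated convergence the last display holds with $h=H_i$. Conditioning on the data and using (A.2), we get
$$\mathbb E[H_i|k|^2]\le ci^{-1}\mathbb E[H_i|k|\tau T^{1/2}].\tag{A.4}$$

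Now (A.3) and (A.4) give $\mathbb E[H_i|k|^2]\le c$, so $\mathbb E|k|^2<\infty$. Let $\mathcal B$ be a compact subset of $\mathbb R^p\times(0,\infty)$; it has finite measure under $\mathbb E$. Split the right side of (A.4) over $\mathcal B$ and its complement, use (A.3) on the complement, and let $i\to\infty$. The result is
$$\mathbb E|k|^2\le c\{\mathbb E[|k|^21_{\mathcal B^c}]\}^{1/2},$$
with $c$ independent of $\mathcal B$. Letting $\mathcal B$ increase shows that $\mathbb E|k|^2=0$. □

The functions
$$H_i=\{\lambda(1-\lambda)\eta(1+\eta)^{-2}\}^{1/i}\tag{A.5}$$
increase to $1$ and satisfy (A.1), since $\int H_i\,dz=B(1/i,1/i)^2\le4i^2$.

PROOF OF THEOREM 2.2, FIRST ASSERTION. Suppose $\delta$ is at least as good as $\hat\theta_{\rm GB}$ under some $f\in\mathcal F$. This relation passes to scale mixtures, so it holds under a $t$ distribution with $\nu>p+2$. Writing that distribution as a gamma mixture of normals, we get
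$$\int_0^\infty\Delta(\theta,\eta)\eta^{\nu/2-2}e^{-w\eta}d\eta\le0\qquad\text{for all $\theta$ and all }w>0.\tag{A.6}$$

Take $H_i$ from (A.5). For fixed $\theta\ne0$ and $\lambda$, the product of $H_i$ and the joint prior density (2.1) is proportional, as a function of $\eta$, to
$$\eta^{\nu/2-2}\times\eta^{1/i-(\nu-p-2)/2}(1+\eta)^{-2/i}\exp\{-\eta\,\theta'(\lambda^{-1}C-I)^{-1}\theta/2\}.$$
If $1/i<(\nu-p-2)/2$, each factor after the multiplication sign is the Laplace transform of a positive measure on $(0,\infty)$, and so is their product. By (A.6), the integral of $\Delta$ against this function of $\eta$ is nonpositive.

Integrating over $\theta$ and $\lambda>1/L$ shows that $H_i1_{\{\lambda>1/L\}}$ is favorable. Fubini's theorem applies because the measures are finite and $\Delta$ is bounded below. Lemma A.1 now gives $\delta=\hat\theta_{\rm GB}$ almost everywhere. □

PROOF OF THEOREM 2.3. Suppose $\delta$ is at least as good as $\hat\theta_{\rm GB}$ under $f$. Let $R=\|\varepsilon\|$, and let $Z\sim N_N(0,I)$ be independent of $\varepsilon$. The vector $RZ$ has the same law as $\|Z\|\varepsilon$, which is a scale mixture of $f$. Therefore
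$$E[R^2\Delta(\theta,\eta/R^2)]\le0\qquad\text{for all }\theta,\eta.$$
In the present case $\theta\mid z\sim N_p(0,e^{-z_1-z_2}I)$ and $d\pi=e^{(a+1)z_1}dz$. With $w=(2\log R,-2\log R)$, we thus have $E[R^2\bar\Delta(z+w)]\le0$ for every $z$.

Integrate this against $h\,d\pi$, where $h\ge0$ is $\pi$-integrable, and translate $z$. We find that
$$\tilde h(z)=\frac{E[R^{-2a}h(z-w)]}{E[R^{-2a}]}$$
is favorable; it is $\pi$-integrable because $ER^2<\infty$. Applying this to truncations of (A.5) shows that $\tilde H_i$ is an increasing limit of favorable functions. Being an average of translates of $H_i$, the function $\tilde H_i$ satisfies (A.1) and increases to $1$. Lemma A.1 completes the proof. □

### A.2. Necessary conditions

From now on the errors are normal. We consider estimators
$$\delta_g=X-\sqrt S\,g(U),\qquad U=X/\sqrt S,\qquad \varphi(u):=u'g(u)\ge0.$$
Their risks $R(\theta,g)$ depend only on $\theta/\sigma$, so we set $\sigma=1$. We use polar coordinates $u=e^\ell\omega$ with $|\omega|=1$, and a dot denotes $\partial/\partial\ell$.

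The next lemma adapts Stein's necessary condition [15] and Brown's argument along rays [3] to unknown scale.

**LEMMA A.2.** *If $\delta_g$ has finite risk and is admissible, there is a locally Lipschitz function $V$ such that $\nabla V=Ng/(1+\varphi)$ almost everywhere and*
$$\limsup_{\ell\to\infty}V(e^\ell\omega)/\ell\ge p-2\qquad\text{for almost every }\omega.$$

PROOF. *Step 1: approximating priors.* Fix an integer $k\geq 1$ and work in the Hilbert space with squared norm $E_0[S|\tilde g(U)|^2]$. The sets
$$\{\tilde g:R(0,\tilde g)\le R(0,g)-1/k\},\qquad \{\tilde g:R(\theta,\tilde g)\le R(\theta,g)+s\}\quad(\theta\in\mathbb R^p,\ s>0)$$
are convex, and closed by Fatou's lemma. The first is bounded. By admissibility they have no common point, so by weak compactness a finite subfamily has none.

Minimize $R(0,\tilde g)$ subject to the finitely many constraints of the second kind in that subfamily. The infimum is at least $R(0,g)-1/k$, and $g$ satisfies the constraints strictly. The Lagrange multiplier theorem therefore gives a finitely supported measure $\pi_k$, with mass at least $1$ at $0$, for which the integrated risk of $g$ is within $1/k$ of the infimum over $\tilde g$.

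*Step 2: the function $V$.* Up to a fixed constant, the marginal density of $U$ under $\pi_k$ is
$$e^{-V_k(u)}=\int\!\!\int_0^\infty s^{N/2-1}\exp\{-(|\sqrt s\,u-\theta|^2+s)/2\}\,ds\,\pi_k(d\theta).$$
Differentiation in $u$ and integration by parts in $s$ give
$$E[\sqrt S(X-\theta)\mid u]=\nabla V_k,\qquad E[S\mid u]=N-u'\nabla V_k .$$
The minimizer of the integrated risk is thus $g_k=\nabla V_k/(N-u'\nabla V_k)$. With $\varphi_k=u'g_k$, we have $E[S\mid u]=N/(1+\varphi_k)$ and $\nabla V_k=Ng_k/(1+\varphi_k)$. Step 1 yields
$$\int\frac{e^{-V_k}}{1+\varphi_k}|g-g_k|^2du\to0.\tag{A.7}$$
The weight in (A.7) is linear in $\pi_k$, so it is at least the positive weight produced by a unit mass at $0$. Along a subsequence, therefore, $\nabla V_k\to Ng/(1+\varphi)$ almost everywhere.

Substituting $s'=s(1+|u|^2)$ shows that $-V_k+(N/2)\log(1+|u|^2)$ is the logarithm of a Laplace transform in the variable $u/\sqrt{1+|u|^2}$. It is therefore convex on the unit ball. Gradients of convex functions that converge almost everywhere to finite limits are locally uniformly bounded, by monotonicity of the gradient. By the Arzelà–Ascoli theorem, a subsequence of $V_k-V_k(0)$ converges to a locally Lipschitz $V$ with the stated gradient.

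*Step 3: growth along rays.* We have $\dot V=N\varphi/(1+\varphi)$, and likewise for $V_k$. Since $\varphi\ge0$,
$$(\dot V_k-\dot V)_+^2\le N^2|u|^2|g_k-g|^2/(1+\varphi_k).$$
Put $h_k=e^{(V-V_k)/2}$. By (A.7), along a further subsequence and for almost every $\omega$,
$$\int_0^\infty(\dot h_k)_-^2\,e^{(p-2)\ell-V}d\ell\to0.$$
Since $e^{-V_k}$ is integrable, we also have $\int_0^\infty h_k^2e^{p\ell-V}d\ell<\infty$ for all $k$ and almost every $\omega$.

Suppose that $\limsup V/\ell<p-2$ on a ray with these two properties. Then $\liminf_{\ell\to\infty}h_k=0$ on that ray, and hence
$$h_k(\omega)^2\le\left(\int_0^\infty(\dot h_k)_-d\ell\right)^2\le\int_0^\infty(\dot h_k)_-^2e^{(p-2)\ell-V}d\ell\int_0^\infty e^{V-(p-2)\ell}d\ell\to0.$$
This is impossible, because the mass of $\pi_k$ at $0$ keeps $e^{-V_k(\omega)}$ bounded away from zero. □

PROOF OF THEOREM 2.2, SECOND ASSERTION. For $\hat\theta_{\rm GB}$ we have $\varphi(u)=\phi(u'C^{-1}u)\to\alpha$ as $|u|\to\infty$, by (2.3). If the estimator is admissible, Lemma A.2 gives $N\alpha/(1+\alpha)\ge p-2$, that is, $\alpha\ge\alpha_0$. □

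We now add minimaxity. Define averages along rays by
$$\bar g_\ell(\omega)=\frac1\ell\int_{\log\ell}^{\ell}e^sg(e^s\omega)\,ds.$$

**LEMMA A.3.** *Suppose $g$ is locally bounded and $\delta_g$ is admissible and minimax. Then, along some sequence $\ell\to\infty$, $\bar g_\ell$ converges weakly in $L^2(d\omega)$ to a limit $\bar g$ with the following properties. First, $\omega'\bar g\ge\alpha_0$ almost everywhere. Second,*
$$\int\bigl\{(n+2)\Phi|\bar g|_\Omega^2+2\nabla\Phi'\Omega\bar g\bigr\}d\omega\le0\tag{A.8}$$
*for every smooth $\Phi\ge0$ on $\mathbb R^p\setminus\{0\}$ that is homogeneous of degree $2-p$.*

PROOF. *Step 1: integrating the risk.* First let $\Phi>0$. Choose a smooth positive $\tilde\Phi$ on $\mathbb R^p$ equal to $\Phi$ outside the unit ball. For $L=\ell e^\ell$, consider the integrable prior density
$$\pi_L(\theta)=\tilde\Phi(\theta)(1+|\theta|^2/L^2)^{-2},$$
and let $m_L$ be its convolution with the standard normal density. Uniformly in $L\ge1$, we have $|\nabla^k\pi_L(x)|\le c(1+|x|)^{-k}\pi_L(x)$ for $k=1,2$, and $\pi_L(x+w)\le c(1+|w|)^{p+2}\pi_L(x)$. It follows that
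$$m_L\ge\frac{\pi_L}c,\qquad |m_L-\pi_L|\le\frac{c\pi_L}{1+|x|},\qquad |\nabla m_L-\nabla\pi_L|\le\frac{c\pi_L}{(1+|x|)^2}.\tag{A.9}$$

Integrating the minimax inequality against $\pi_L$ gives, with $S\sim\chi_n^2$ and $g=g(x/\sqrt S)$,
$$E\int\bigl\{Sm_L|g|_\Omega^2+2\sqrt S\,\nabla m_L'\Omega g\bigr\}dx\le0.$$
By completing the square and using (A.9), the integrand is at least
$$-|\nabla m_L|_\Omega^2/m_L\ge-c(1+|x|)^{-p}(1+|x|^2/L^2)^{-2}.$$
Let $\mathcal A_\ell=\{\ell\le|u|\le e^\ell\}$. The region $x/\sqrt S\notin\mathcal A_\ell$ therefore contributes at least $-c\log\ell$.

On the remaining region substitute $x=\sqrt S\,u$. There $|u|\to\infty$ and $|u|/L\to0$ uniformly. By (A.9) and dominated convergence, uniformly on $\mathcal A_\ell$,
$$E[S^{p/2+1}m_L(\sqrt S\,u)]=\{n(n+2)+o(1)\}\Phi(u),$$
$$E[S^{(p+1)/2}\nabla m_L(\sqrt S\,u)]=n\nabla\Phi(u)+o(|u|^{1-p}).$$
The dominating functions are $cS^2|u|^{2-p}$ and $cS|u|^{1-p}$. Consequently
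$$\int_{\mathcal A_\ell}\Bigl[\{n+2+o(1)\}\Phi|g|_\Omega^2+2\{\nabla\Phi+o(|u|^{1-p})\}'\Omega g\Bigr]du\le c\log\ell.\tag{A.10}$$
The Cauchy–Schwarz inequality now gives
$$\int_{\mathcal A_\ell}|g|^2|u|^{2-p}du=\int\!\!\int_{\log\ell}^\ell|e^sg(e^s\omega)|^2ds\,d\omega\le c\ell.\tag{A.11}$$

Thus $\bar g_\ell$ is bounded in $L^2$, and the error terms in (A.10) contribute $o(\ell)$. Divide (A.10) by $\ell$ and apply Jensen's inequality along rays. By weak lower semicontinuity, every weak limit point of $\bar g_\ell$ satisfies (A.8). For $\Phi\ge0$, add a multiple of $|u|^{2-p}$ and let the multiple tend to zero.

*Step 2: choosing the sequence.* Take $V$ from Lemma A.2, and let $\bar V(\ell)$ be the mean of $V(e^\ell\omega)$ over $\omega$. Since $|\nabla V|\le N|g|$, the Poincaré inequality on the sphere and (A.11), summed over dyadic values of $\ell$, give
$$\int\!\!\int_1^\infty\ell^{-2}\{V(e^\ell\omega)-\bar V(\ell)\}^2d\ell\,d\omega<\infty.$$
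The difference in braces is Lipschitz in $\ell$, because $0\le\dot V\le N$. It is therefore $o(\ell)$ for almost every $\omega$.

By Lemma A.2, $\limsup\bar V(\ell)/\ell\ge p-2$. Choose a sequence along which this upper limit is attained and $\bar g_\ell$ converges weakly. Concavity of $x/(1+x)$ gives
$$\frac{V(e^\ell\omega)-V(\ell\omega)}\ell\le\frac{N\,\omega'\bar g_\ell}{1+\omega'\bar g_\ell},$$
and $V(\ell\omega)=O(\log\ell)$. Hence $\liminf\omega'\bar g_\ell\ge\alpha_0$ almost everywhere along the sequence. Fatou's lemma, applied on arbitrary measurable subsets of the sphere, gives $\omega'\bar g\ge\alpha_0$. □

PROOF OF THEOREM 4.2, (i) IMPLIES (iii). We may assume $j<1$, since otherwise (iii) is automatic. Put $q_i=d_i^{1-j}$ and $\rho=q_p/q_1=\kappa^{j-1}<1$.

A diagonal ridge estimator is $\delta_g$ with $g_i(u)=t_i(u)u_i$ and $0\le t_i<1$. For $i>p-r$, stability gives
$$\frac{d_1(1-t_1)}{d_p(1-t_i)}\le\kappa,$$
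so $t_i\le t_1$. These linear inequalities survive averaging and weak limits. The limit in Lemma A.3 therefore has the form $\bar g_i=\bar t_i\omega_i$, with all $\bar t_i\ge0$ and $\bar t_i\le\bar t_1$ for $i>p-r$.

Let $w$ consist of the last $r$ coordinates of $\omega$, and define
$$\xi^2=\sum_{i\le p-r}\frac{\omega_i^2}{q_i},\qquad \zeta=\frac{|w|}{|\omega_1|^\rho\xi^{1-\rho}},\qquad \varphi_1=\sum_{i\le p-r}\bar t_i\omega_i^2 .$$
The Cauchy–Schwarz inequality and the bound $\alpha_0\le\varphi_1+\bar t_1|w|^2$ give
$$|\bar g|_\Omega^2\ge\frac{\varphi_1^2}{\xi^2},\qquad \varphi_1\ge\frac{\alpha_0\,\omega_1^2}{\omega_1^2+|w|^2}.\tag{A.12}$$

Regard $\xi$ and $\zeta$ as homogeneous functions on $\mathbb R^p$, and let $\mathcal D=\sum_iq_i\bar t_i\omega_i\partial_i$. Then
$$\mathcal D\log\xi=\frac{\varphi_1}{\xi^2},\qquad \mathcal D\log|\omega_1|=q_1\bar t_1\ge0,\qquad \mathcal D\log|w|\le\rho q_1\bar t_1.$$
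In particular, $\mathcal D\log\zeta\le-(1-\rho)\varphi_1/\xi^2$.

Choose a smooth nondecreasing $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and put $\psi=1-\chi$. For $k,l>0$, the function
$$\Phi=\xi^{2-p}\,\chi(k|\omega_1|/\xi)\,\psi(l\zeta)$$
is smooth away from the origin and homogeneous of degree $2-p$. Write $\chi_*(x)=x\chi'(x)$ and $\psi_*(x)=-x\psi'(x)$, both nonnegative. Suppressing the arguments, we have
$$\nabla\Phi'\Omega\bar g=\mathcal D\Phi\ge\xi^{-p}\varphi_1\{-(p-2)\chi\psi-\chi_*\psi+(1-\rho)\chi\psi_*\}.$$

Insert this and the first bound of (A.12) into (A.8), and use
$$(n+2)\varphi_1^2-2(p-2)\varphi_1\ge-(p-2)\alpha_0.$$
Let $k\to\infty$. Then $\chi\to1$ and $\chi_*\to0$ boundedly almost everywhere, while $\xi$ is bounded below on the part of the sphere where $l\zeta\le2$. Dominated convergence and the second bound of (A.12) give
$$2(1-\rho)\int\xi^{-p}\psi_*(l\zeta)\frac{\omega_1^2}{\omega_1^2+|w|^2}\,d\omega\le(p-2)\int\xi^{-p}\psi(l\zeta)\,d\omega.$$

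Both integrands are homogeneous of degree $-p$. The unit sphere may therefore be replaced by the cylinder $\{\sum_{i\le p-r}\omega_i^2=1\}\times\mathbb R^r$ with its product measure. On the cylinder substitute $w=l^{-1}|\omega_1|^\rho\xi^{1-\rho}v$, multiply by $l^r$, and let $l\to\infty$. After a common positive factor is cancelled, this leaves
$$2(1-\rho)\int_{\mathbb R^r}\psi_*(|v|)\,dv\le(p-2)\int_{\mathbb R^r}\psi(|v|)\,dv.$$
Integration by parts shows that the first integral is $r$ times the second. Hence $2r(1-\rho)\le p-2$. □
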